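\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\embeds}{\hookrightarrow}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof for 1D-DKG]{A short proof of low regularity well-posedness of the Dirac-Klein-Gordon equations in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q40; 35L70}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Selberg and Tesfahun on local well-posedness of the one-dimensional Dirac-Klein-Gordon system. Each unknown is written as a travelling wave plus a smoother remainder. The estimates then follow from the Sobolev product law on the line, Plancherel's theorem, and an explicit formula for the Duhamel integral of a product of two travelling waves. The same argument gives the larger, optimal range of Machihara, Nakanishi and Tsugawa.
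\end{abstract}

\maketitle

\section{Introduction}\label{Section1}

The Dirac-Klein-Gordon system (DKG) on $\R^{1+1}$ reads
\begin{equation}\label{DKG1}
\left\{
\begin{aligned}
  &-i(\partial_t + \alpha \partial_x)\psi + M\psi = \phi\beta\psi,
  \\
  &(\partial_t^2 - \partial_x^2 + m^2)\phi = \angles{\beta\psi,\psi}_{\C^2}.
\end{aligned}
\right.
\end{equation}
The unknowns are a spinor $\psi(t,x) \in \C^2$ and a scalar $\phi(t,x) \in \R$. The masses $M,m \ge 0$ are fixed, and $\alpha,\beta$ are anticommuting hermitian $2 \times 2$ matrices with $\alpha^2=\beta^2=I$. We prescribe
\begin{equation}\label{data}
  (\psi,\phi,\partial_t\phi)\vert_{t=0} = (\psi_0,\phi_0,\phi_1) \in H^s \times H^r \times H^{r-1}.
\end{equation}
Table \ref{Table0} lists some of the regularities at which this problem has been solved. The region in its last row is optimal; see \cite{MNT,MO} and the references in \cite{MO}.

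\begin{table}[ht]
\caption{Local well-posedness for \eqref{DKG1}, \eqref{data}}
\label{Table0}
\def\arraystretch{1.3}
\begin{center}
\small
\begin{tabular}{|r|l|}
\hline
Chadam \cite{Chadam}, 1973 & $s=r=1$
\\ \hline
Bournaveas \cite{Bournaveas}, 2000 & $s=0$, \ $r=1$
\\ \hline
Machihara \cite{Machihara}, 2006 & $-\frac14<s\le 0$, \ $2\abs{s} \le r \le 1+2s$
\\ \hline
Pecher \cite{Pecher}, 2006 & $s>-\frac14$, \ $0<r<1+2s$, \ $\abs{s} \le r \le 1+s$
\\ \hline
Selberg and Tesfahun \cite{ST}, 2006 & $s>-\frac14$, \ $r>0$, \ $\abs{s} \le r \le 1+s$
\\ \hline
Machihara, Nakanishi, Tsugawa \cite{MNT}, 2010 & $s>-\frac12$, \ $\abs{s} \le r \le 1+s$
\\ \hline
\end{tabular}
\end{center}
\end{table}

The proofs of Pecher and of Selberg and Tesfahun use Bourgain-Klainerman-Machedon spaces. They need the time-localized linear theory of those spaces, the duality argument of D'Ancona, Foschi and Selberg \cite{DFS}, and bilinear estimates proved by comparing the sizes of frequencies and modulations. Machihara, Nakanishi and Tsugawa also work with fractional regularity in both space and time, in particular with product Sobolev spaces in the null coordinates $x \pm t$.

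Our purpose is to prove the main theorem of \cite{ST} without these tools. It costs nothing to replace $-1/4$ by $-1/2$, so we prove the following statement, which is due in this generality to \cite{MNT}.

\begin{theorem}\label{Thm1}
The problem \eqref{DKG1}, \eqref{data} is locally well posed whenever
\begin{equation}\label{hypotheses}
  s > -\frac12, \qquad r>0, \qquad \abs{s} \le r \le 1+s.
\end{equation}
More precisely, for data of norm less than $R$ there is a solution
$$
  (\psi,\phi,\partial_t\phi) \in C([0,T];H^s \times H^r \times H^{r-1}), \qquad T \sim (1+R)^{-3}.
$$
It is unique in the space $\Y$ defined in Section \ref{Section2}, it depends Lipschitz continuously on the data, and it is smooth if the data belong to $\bigcap_k H^k$.
\end{theorem}

The idea is as follows. Integrating a left-moving wave along right-moving characteristics produces a function which no longer moves in a single direction, but which has gained one derivative. We use no property of this function other than its regularity at fixed times. Accordingly, we iterate in a \emph{sum} of two energy-type spaces, one for the travelling wave and one for a smoother remainder. Every product involving a remainder is estimated at fixed time, and products of two waves are handled by the three short computations in Lemma \ref{WaveLemma}. There is one auxiliary exponent, and the whole region \eqref{hypotheses}, including the lines $r=\abs{s}$ and $r=1+s$, is treated at once.

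Several ingredients are borrowed. The splitting of the spinor into right- and left-moving parts, which displays the null structure, is that of \cite{BG,ST}. Measuring a wave by its data and the $L^1_t$ norm of its source, and then reducing to free waves, goes back to Klainerman and Machedon \cite{KM}, and was used for DKG in \cite{Bournaveas}. Estimate \eqref{W1} below is a weighted form of \cite[Lemma 2]{ST}. The gain of a derivative from integration in a null direction also underlies \cite{MNT}, which is the closest earlier work. Separating a rough wave from a smoother remainder is familiar from \cite{Bourgain} and, for DKG, from \cite{Selberg}. What appears to be new is the choice of iteration space and the resulting proof. No result from these papers is assumed.

Section \ref{Section2} sets up the iteration and states the two bilinear estimates on which it depends. These, and the theorem, are proved in Section \ref{Section3}. Section \ref{Section4} adds the point $(s,r)=(0,0)$, and Section \ref{Section5} recalls the proof of the Sobolev product law.

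Throughout, $0<T\le 1$, and implicit constants may depend on the exponents and the masses but not on $T$. We put $\angles{\xi}=(1+\xi^2)^{1/2}$ and $\norm{f}_{H^c}=\norm{\angles{\xi}^c\widehat f\,}_{L^2}$, and abbreviate $C([0,T];H^c)$ and $L^p([0,T];H^c)$ to $CH^c$ and $L^pH^c$. The statement $E \cdot F \embeds G$ stands for the inequality $\norm{fg}_G \lesssim \norm{f}_E\norm{g}_F$.

\section{Preliminaries}\label{Section2}

Since $\alpha$ anticommutes with $\beta$, it has both eigenvalues $\pm1$. Take a unit vector $e_+$ with $\alpha e_+=e_+$ and let $e_-=\beta e_+$. Then $e_+,e_-$ are orthonormal, $\alpha e_\pm=\pm e_\pm$ and $\beta e_\pm=e_\mp$. Write
$$
  \psi=u_+e_+ + u_-e_-, \qquad
  \phi_\pm=\tfrac12(\phi \mp J\partial_t\phi), \qquad
  J=(1+\partial_x)^{-1}.
$$
The operator $J$ maps $H^{c-1}$ isometrically onto $H^c$ and preserves real functions. Hence $(\phi,\partial_t\phi)\mapsto(\phi_+,\phi_-)$ is an isomorphism from $H^r\times H^{r-1}$ to $H^r\times H^r$, and $\phi=\phi_++\phi_-$. Let $L_\pm=\partial_t\pm\partial_x$. Using $1-J\partial_x=J$, we find that \eqref{DKG1} is equivalent to
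\begin{equation}\label{DKG2}
\left\{
\begin{aligned}
  L_\pm u_\pm &= -iMu_\pm + i(\phi_++\phi_-)u_\mp,
  \\
  L_\pm \phi_\pm &= \pm\phi_\mp \pm \tfrac12(m^2-1)J(\phi_++\phi_-) \mp J\re(u_+\overline{u_-}).
\end{aligned}
\right.
\end{equation}

The solution of $L_\pm w=F$, $w(0)=f$ is $f(x\mp t)+I_\pm F$, where
$$
  I_\pm F(t,x)=\int_0^t F\bigl(t',x\mp(t-t')\bigr)\,dt'.
$$
Let $X_\pm^c$ be the Banach space of all $w\in CH^c$ with $L_\pm w\in L^1H^c$, normed by
$$
  \norm{w}_{X_\pm^c}=\norm{w(0)}_{H^c}+\norm{L_\pm w}_{L^1H^c}.
$$
For $d\ge c$, let $Y_\pm^{c,d}$ be the Banach space $X_\pm^c+CH^d$, normed by
\begin{equation}\label{Ynorm}
  \norm{w}_{Y_\pm^{c,d}}=\inf_{w=w'+w''}\Bigl(\norm{w'}_{X_\pm^c}+T^{1/3}\norm{w''}_{CH^d}\Bigr).
\end{equation}
The weight $T^{1/3}$ serves only to produce a small constant in the contraction. These norms are invariant under complex conjugation, and the definitions give
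\begin{equation}\label{Linear}
  \norm{w}_{CH^c}\le\norm{w}_{X_\pm^c}, \quad
  \norm{w}_{CH^c}\lesssim T^{-1/3}\norm{w}_{Y_\pm^{c,d}}, \quad
  \norm{I_\pm F}_{Y_\pm^{c,d}}\le T\norm{F}_{CH^c}.
\end{equation}

We look for
$$
  U=(u_+,u_-,\phi_+,\phi_-)\in\Y:=Y_+^{s,a}\times Y_-^{s,a}\times Y_+^{r,s+1}\times Y_-^{r,s+1},
$$
with $\phi_\pm$ real. Here $a\ge s$ is a number, chosen in subsection \ref{Conclusion}, for which
\begin{align}
  \label{P1} H^r\cdot H^s&\embeds H^{a-1},\\
  \label{P2} H^r\cdot H^a&\embeds H^s,\\
  \label{P3} H^a\cdot H^s&\embeds H^{r-1},\\
  \label{P4} H^{s+1}\cdot H^s&\embeds H^s.
\end{align}
Theorem \ref{Thm1} will follow from the two estimates
\begin{align}
  \label{BilinearA}
  \norm{I_\pm(\phi u)}_{Y_\pm^{s,a}}&\lesssim T^{1/3}\norm{\phi}_{Y_{[\pm]}^{r,s+1}}\norm{u}_{Y_\mp^{s,a}},
  \\
  \label{BilinearB}
  \norm{JI_\pm(uv)}_{Y_\pm^{r,s+1}}&\lesssim T^{1/3}\norm{u}_{Y_+^{s,a}}\norm{v}_{Y_-^{s,a}},
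\end{align}
in which the sign $[\pm]$ is arbitrary.

Products are understood as follows. If $w_n$ denotes a standard mollification of $w$ in $x$, then $wz$ is the distributional limit of $w_nz_n$. This agrees with the usual product at fixed time, except that for $s<0$ the product $u_+\overline{u_-}$ need not exist at fixed time.

It is enough to prove \eqref{BilinearA} and \eqref{BilinearB} for decompositions, as in \eqref{Ynorm}, whose summands are smooth in $x$. Indeed, mollifying any decomposition gives smooth summands, which converge to the original ones in $X_\pm^c$ and $CH^d$. By bilinearity, the estimates then show that $I_\pm(w_nz_n)$ converges and that its limit obeys the required bound. Applying $L_\pm$, we see that $wz$ exists and that the limit is the solution of $L_\pm y=wz$, $y(0)=0$, which we still denote by $I_\pm(wz)$.

We need two lemmas. The first is the classical product law, from which \eqref{P1}--\eqref{P4} will be read off.

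\begin{lemma}\label{ProductLemma}
If $c_1+c_2+c_3>1/2$, and $c_j+c_k\ge0$ for $j\ne k$, then
$$
  H^{c_1}\cdot H^{c_2}\embeds H^{-c_3}.
$$
\end{lemma}

The second contains everything we use about the propagation of waves.

\begin{lemma}\label{WaveLemma}
Assume $r\ge\abs{s}$, \eqref{P1} and \eqref{P4}. Then, for $w,z$ smooth in $x$,
\begin{align}
  \label{W1}
  \norm{wz}_{L^2H^s}&\lesssim\norm{w}_{X_\pm^r}\norm{z}_{X_\mp^s},
  \\
  \label{W2}
  \norm{I_\pm(wz)}_{CH^a}&\lesssim\norm{w}_{X_\mp^r}\norm{z}_{X_\mp^s},
  \\
  \label{W3}
  \norm{I_\pm(wz)}_{CH^s}&\lesssim\norm{w}_{X_\pm^s}\norm{z}_{X_\mp^s}.
\end{align}
\end{lemma}

\begin{proof}
The reflection $x\mapsto-x$ allows us to take the upper signs. By Duhamel's formula, any $w\in X_\pm^c$ can be written as
$$
  w(t,x)=f_0(x\mp t)+\int_0^T\mathbf 1_{\{t\ge\tau\}}f_\tau(x\mp t)\,d\tau,
$$
where $f_0=w(0)$ and $f_\tau=(L_\pm w)(\tau,\cdot\pm\tau)$ for $\tau>0$, so that
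$$
  \norm{f_0}_{H^c}+\int_0^T\norm{f_\tau}_{H^c}\,d\tau=\norm{w}_{X_\pm^c}.
$$
By Minkowski's inequality, we may therefore suppose that $w$ and $z$ are free waves switched on at some times $\tau$ and $\tau'$. Their product vanishes before $\max(\tau,\tau')$. Taking that moment as the origin of time, we are left with $w=f(x\mp t)$ and $z=g(x+t)$, and with Sobolev norms of $f$ and $g$ on the right hand sides.

For \eqref{W1}, note that $f(x-t)g(x+t)$ is a spatial translate of $f(x-2t)g(x)$, whose Fourier transform in $x$ is
$$
  \frac1{2\pi}\int e^{-2it\eta}\widehat f(\eta)\widehat g(\xi-\eta)\,d\eta.
$$
Plancherel's theorem in $t$ gives
$$
  \int_\R\norm{f(\cdot-t)g(\cdot+t)}_{H^s}^2\,dt
  \sim\iint\angles{\xi}^{2s}\abs{\widehat f(\eta)}^2\abs{\widehat g(\xi-\eta)}^2\,d\eta\,d\xi.
$$
This is $\lesssim\norm{f}_{H^r}^2\norm{g}_{H^s}^2$, since $\angles{\xi}^s\lesssim\angles{\eta}^{\abs{s}}\angles{\xi-\eta}^s$.

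For the other two estimates, define
$$
  A_tg(x)=\int_0^t g(x-t+2t')\,dt'=\frac12\int_{x-t}^{x+t}g(y)\,dy.
$$
The symbol of $A_t$ is $\sin(t\xi)/\xi$, so $A_t:H^{c-1}\to H^c$ is bounded, uniformly for $0\le t\le1$. The definition of $I_+$ yields
$$
  I_+\bigl[f(x+t)g(x+t)\bigr]=A_t(fg),
  \qquad
  I_+\bigl[f(x-t)g(x+t)\bigr]=f(x-t)A_tg(x).
$$
Now \eqref{W2} and \eqref{W3} follow, because by \eqref{P1} and \eqref{P4},
\begin{gather*}
  \norm{A_t(fg)}_{H^a}\lesssim\norm{fg}_{H^{a-1}}\lesssim\norm{f}_{H^r}\norm{g}_{H^s},
  \\
  \norm{f(\cdot-t)A_tg}_{H^s}\lesssim\norm{f}_{H^s}\norm{A_tg}_{H^{s+1}}\lesssim\norm{f}_{H^s}\norm{g}_{H^s}.
  \qedhere
\end{gather*}
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{Section3}

In the first two subsections we split each factor as $w=w'+w''$, and normalize so that the expression in parentheses in \eqref{Ynorm} is at most $1$. Thus
$$
  \norm{w'}_{X_\pm^c}\le1,\qquad
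  \norm{w''}_{CH^d}\le T^{-1/3},\qquad
  \norm{w}_{CH^c}\lesssim T^{-1/3}.
$$
We must bound the left hand sides of \eqref{BilinearA} and \eqref{BilinearB} by a multiple of $T^{1/3}$.

\subsection{Proof of \eqref{BilinearA}}

By reflection it suffices to consider $I_+$, so that $u'\in X_-^s$. Write
$$
  \phi u=\phi'u'+F,\qquad F=\phi''u'+\phi u''.
$$
From \eqref{P4} and \eqref{P2} we get $\norm{F}_{CH^s}\lesssim T^{-2/3}$, and so $\norm{I_+F}_{Y_+^{s,a}}\lesssim T^{1/3}$ by \eqref{Linear}. If $\phi'\in X_+^r$, then \eqref{W1} gives
$$
  \norm{I_+(\phi'u')}_{Y_+^{s,a}}\le\norm{\phi'u'}_{L^1H^s}\le T^{1/2}\norm{\phi'u'}_{L^2H^s}\lesssim T^{1/2}.
$$
If $\phi'\in X_-^r$, we count $I_+(\phi'u')$ as a remainder, and \eqref{W2} gives
$$
  \norm{I_+(\phi'u')}_{Y_+^{s,a}}\le T^{1/3}\norm{I_+(\phi'u')}_{CH^a}\lesssim T^{1/3}.
$$

\subsection{Proof of \eqref{BilinearB}}

Write
$$
  uv=u'v'+G,\qquad G=u''v'+uv''.
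$$
From \eqref{P3} we get $\norm{JG}_{CH^r}\lesssim T^{-2/3}$. Since $J$ commutes with $I_\pm$, \eqref{Linear} shows that $\norm{JI_\pm G}_{Y_\pm^{r,s+1}}\lesssim T^{1/3}$. The other term is again counted as a remainder. As $u'$ and $v'$ move in opposite directions, \eqref{W3} applies for both choices of sign, and
$$
  \norm{JI_\pm(u'v')}_{Y_\pm^{r,s+1}}\le T^{1/3}\norm{I_\pm(u'v')}_{CH^s}\lesssim T^{1/3}.
$$

\subsection{Conclusion of the proof}\label{Conclusion}

We first choose $a$ so that
\begin{equation}\label{achoice}
  \max\bigl(\abs{s},\,\abs{r-s-\tfrac12}\bigr)<a<\min\bigl(s+1,\,r+s+\tfrac12\bigr).
\end{equation}
This is possible by \eqref{hypotheses}. Indeed, both entries on the left are smaller than $s+1$, because $s>-\frac12$ and $\abs{r-s-\frac12}\le\frac12$. Both are also smaller than $r+(s+\frac12)$, because $r$ and $s+\frac12$ are positive and $\abs{s}\le r$.

By \eqref{hypotheses} and \eqref{achoice}, the numbers in the third column of Table \ref{Table1} are nonnegative and those in the fourth are positive. Lemma \ref{ProductLemma} therefore gives \eqref{P1}--\eqref{P4}.

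\begin{table}[ht]
\caption{The four applications of Lemma \ref{ProductLemma}}
\label{Table1}
\def\arraystretch{1.3}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $(c_1,c_2,c_3)$ & $c_j+c_k$ & $c_1+c_2+c_3-\frac12$
\\ \hline\hline
\eqref{P1} & $(r,\,s,\,1-a)$ & $r+s$, \ $r+1-a$, \ $s+1-a$ & $r+s+\frac12-a$
\\ \hline
\eqref{P2} & $(r,\,a,\,-s)$ & $r+a$, \ $r-s$, \ $a-s$ & $a+(r-s-\frac12)$
\\ \hline
\eqref{P3} & $(a,\,s,\,1-r)$ & $a+s$, \ $a+1-r$, \ $s+1-r$ & $a-(r-s-\frac12)$
\\ \hline
\eqref{P4} & $(s+1,\,s,\,-s)$ & $2s+1$, \ $1$, \ $0$ & $s+\frac12$
\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsubsection{Existence and dependence on the data}

For $U\in\Y$, the system \eqref{DKG2} with its initial conditions is equivalent to the integral equation
\begin{equation}\label{FixedPoint}
  U=U^0+\Lambda U+B(U,U).
\end{equation}
Here $U^0$ consists of the free waves $u_\pm(0,x\mp t)$ and $\phi_\pm(0,x\mp t)$, while $\Lambda$ and $B$ come from applying $I_\pm$ to the linear and the quadratic terms. By \eqref{Linear}, \eqref{BilinearA} and \eqref{BilinearB}, there is $K\ge1$ such that
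$$
  \norm{\Lambda U}_\Y\le KT^{1/3}\norm{U}_\Y,
  \qquad
  \norm{B(U,V)}_\Y\le KT^{1/3}\norm{U}_\Y\norm{V}_\Y.
$$
Measure the data by the norm of $U(0)$ in $H^s\times H^s\times H^r\times H^r$, which dominates $\norm{U^0}_\Y$. Suppose this norm is less than $R$, and define $T$ by
$$
  KT^{1/3}(1+4R)=\tfrac12.
$$
Then the right hand side of \eqref{FixedPoint} maps the ball $\norm{U}_\Y\le2R$ into itself, with Lipschitz constant at most $\frac12$. So it has a fixed point, and two such fixed points satisfy $\norm{U-V}_\Y\le2\norm{U^0-V^0}_\Y$. In view of \eqref{Linear}, this proves existence, continuity in time, and Lipschitz dependence.

\subsubsection{Uniqueness}

Let $U,V\in\Y$ be solutions, of any size, with $U(t_0)=V(t_0)$. Restriction to a subinterval $[t_0,t_0+\delta]$ does not increase the norms \eqref{Ynorm}. On that subinterval,
$$
  \norm{U-V}_\Y\le K\delta^{1/3}\bigl(1+\norm{U}_\Y+\norm{V}_\Y\bigr)\norm{U-V}_\Y.
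$$
Hence $U=V$ there once $\delta$ is small, independently of $t_0$. Finitely many such steps cover $[0,T]$.

\subsubsection{Smooth data}

Equation \eqref{FixedPoint} is polynomial, so by the implicit function theorem the map from data to solution is $C^\infty$. It also commutes with translations in $x$. If $U(0)\in\bigcap_kH^k$, then $h\mapsto U(0,\cdot+h)$ is a smooth curve of data, and consequently $h\mapsto U(\cdot,\cdot+h)$ is a smooth curve in $\Y$. Differentiating at $h=0$ gives $U\in CH^k$ for every $k$, and smoothness in $t$ follows from \eqref{DKG2}. Theorem \ref{Thm1} is proved. \qed

\begin{remark}
Every solution lying in $\bigcap_kCH^k$ belongs to $\Y$. Our solution map is thus the only continuous extension of the classical one, and does not depend on the choice of $a$. In particular it coincides with the solution map of \cite{ST}, to which the argument for smooth data applies as well.
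\end{remark}

\begin{remark}
It is shown in \cite{ST} that the bilinear estimates in Bourgain-Klainerman-Machedon spaces fail for $s\le-1/4$. We avoid this obstruction because \eqref{W3} asks nothing of $I_\pm(wz)$ beyond its regularity at fixed times. Note also that the proof is unchanged if the mass term $M\psi$ in \eqref{DKG1} is replaced by $M\beta\psi$.
\end{remark}

\section{The endpoint $(s,r)=(0,0)$}\label{Section4}

This is the only point of the region in \cite{MNT} that \eqref{hypotheses} omits. No $a$ satisfies \eqref{achoice} there, but the proof goes through with
$$
  L^1\ \text{in place of}\ H^{a-1},\qquad W^{1,1}\ \text{in place of}\ H^a.
$$
Apart from invariance under translation, reflection and conjugation, and the convergence of mollifiers, we used three facts about these two spaces: the inclusion $H^a\subset H^s$, the embeddings \eqref{P1}--\eqref{P3}, and the uniform boundedness of $A_t:H^{a-1}\to H^a$. The first two now follow from $W^{1,1}\subset L^2\cap L^\infty$ and H\"older's inequality. The third is the bound $\norm{A_tg}_{W^{1,1}}\le2\norm{g}_{L^1}$, which is immediate from the definition of $A_t$. Finally, \eqref{P4} still holds. So Theorem \ref{Thm1} extends to $s=r=0$.

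\section{Proof of Lemma \ref{ProductLemma}}\label{Section5}

By duality and Plancherel's theorem, we need to show that
$$
  \iint_{\xi_1+\xi_2+\xi_3=0}\ \prod_{j=1}^3\frac{F_j(\xi_j)}{\angles{\xi_j}^{c_j}}\,d\xi_1\,d\xi_2
  \lesssim\prod_{j=1}^3\norm{F_j}_{L^2}
$$
for $F_j\ge0$. The hypotheses are symmetric in the three indices, so we may restrict to $\abs{\xi_1}\le\abs{\xi_2}\le\abs{\xi_3}$. Then $\abs{\xi_3}\le2\abs{\xi_2}$, and since $c_2+c_3\ge0$,
$$
  \prod_{j=1}^3\angles{\xi_j}^{-c_j}
  \lesssim\angles{\xi_1}^{-c_1}\angles{\xi_2}^{-c_2-c_3}
  \le\angles{\xi_1}^{-c_1-c_2-c_3}.
$$
The last function is in $L^2(\R)$. The Cauchy-Schwarz inequality, first in $\xi_2$ and then in $\xi_1$, finishes the proof. \qed

\end{document}
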